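\documentclass[12pt,oneside]{amsart}

\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sep}{\operatorname{Sep}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\Push}{\operatorname{Push}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[Thickness of the separating curve graph]{A short proof of the thickness of the separating curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Russell and Vokes that the separating curve graph of a surface with genus at least 3 and one boundary component is thick of order at most 2, and so is not relatively hyperbolic. A choice of generators for the point pushing subgroup takes the place of hierarchical hyperbolicity and curve surgery.
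\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,b}$ be the compact, connected, orientable surface of genus $g$ with $b$ boundary components. The separating curves on $S$ span a subgraph of the curve graph $\C(S)$, called the \emph{separating curve graph} and denoted $\sep(S)$. We give it the path metric in which edges have length~1.

Masur and Minsky proved that $\C(S)$ is hyperbolic \cite{MM1}, but the geometry of $\sep(S)$ depends on the number of boundary components. Vokes showed that $\sep(S)$ is hierarchically hyperbolic, and that it is hyperbolic when $b\geq 3$ \cite{Vokes}. Russell showed that it is relatively hyperbolic when $g\geq 3$ and $b$ is $0$ or $2$ \cite{Russell}. Together they settled the case $b=1$, and this note gives a new proof of their result.

\begin{theorem}[{Russell--Vokes \cite[Theorems 1.1 and 1.2(4)]{RV19}}]\label{thm:main}
If $g\geq 3$, then $\sep(S_{g,1})$ is thick of order at most~$2$. It is neither hyperbolic nor relatively hyperbolic.
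\end{theorem}

Thickness is an obstruction to relative hyperbolicity due to Behrstock, Dru\c{t}u and Mosher \cite{BDM}. Quasi-flats are thick of order~0, and one passes from each order to the next by chaining subsets together along unbounded coarse intersections.

The proof in \cite{RV19} replaces $\sep(S)$ by a quasi-isometric graph of multicurves, finds product regions there using the distance formula, and classifies the pairs of disjoint \emph{witnesses}, subsurfaces that meet every separating curve. The product regions are then chained by means of two auxiliary graphs, which are analyzed by surgery on curves and estimates of intersection numbers. The later extension to other graphs of multicurves \cite{RV22} is built on the same framework.

We need none of these steps. We split the surface into two planar witnesses $U$ and $V$, and choose pseudo-Anosov maps $u$ and $v$ on them. An orbit $Q$ of $\langle u,v\rangle$ is a quasi-flat in $\sep(S)$. The main observation is that the point pushing subgroup is generated by elements $t$ for which $t(V)$ is still disjoint from $U$. For such a $t$, an orbit of $\langle u,tvt^{-1}\rangle$ is another quasi-flat, which follows $Q$ in one direction and $tQ$ in the other. Point pushing therefore sweeps finitely many quasi-flats into a subset that is thick of order at most~1. The translates of this subset chain together because the point pushing subgroup is normal and has unbounded orbits.

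The two-level plan comes from \cite{RV19}, where it is adapted from Brock and Masur's treatment of the pants graph of $S_{2,1}$ \cite{BM}. We also take from \cite{RV19} the use of a pseudo-Anosov point push at the second level. Checking connectivity on generators is Putman's trick \cite{Putman}, and chains of commuting elements are used against relative hyperbolicity in \cite{AAS,BDM}. Bounding distance from below by projecting to witnesses is a standard method; see \cite{MS}. Our contribution is the choice of generators in Lemma~\ref{lem:generators} and its use to chain orbits directly in $\sep(S)$. That lemma replaces the proof in \cite{RV19} that the fibers of the capping map are connected, and is related to the description of such fibers as trees by Kent, Leininger and Schleimer \cite{KLS}.

Section~\ref{sec:prelim} states the background on surfaces that we use. We construct the quasi-flats in Section~\ref{sec:flats} and chain them together in Section~\ref{sec:thick}.

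\section{Preliminaries}\label{sec:prelim}

Fix $g\geq 3$ and let $S=S_{g,1}$. Collapsing the boundary, we view $S$ as a closed surface $\Sigma$ of genus $g$ with a marked point $p$. A \emph{curve} is a simple closed curve in $\Sigma\setminus\{p\}$ that bounds no disk in $\Sigma$, taken up to isotopy in $\Sigma\setminus\{p\}$. In particular, both sides of a separating curve have positive genus. Two distinct vertices of $\C(S)$ or $\sep(S)$ are adjacent if they have disjoint representatives. The graph $\sep(S)$ is connected \cite[Theorem 1.1]{Looijenga}, and we write $d$ for its metric.

The mapping class group $\mcg(S)$ consists of the isotopy classes of orientation-preserving homeomorphisms of $(\Sigma,p)$. It is finitely generated \cite[Chapter 4]{FM} and acts on $\sep(S)$ by isometries. There are finitely many orbits of vertices, since the orbit of a separating curve is determined by the genus of the side containing $p$.

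A \emph{subsurface} will always be a sphere with at least four holes, embedded in $\Sigma\setminus\{p\}$ so that its boundary components are curves. A curve $\alpha$ \emph{meets} a subsurface $W$ if it cannot be isotoped off $W$. In that case its \emph{subsurface projection} $\pi_W(\alpha)$ is a non-empty set of vertices of the curve graph $\C(W)$ \cite[Section 2.3]{MM2}. If a homeomorphism $f$ of $(\Sigma,p)$ preserves $W$, then $\pi_W(f\alpha)=f|_W(\pi_W(\alpha))$. We put $d_W(\alpha,\beta)=\diam(\pi_W(\alpha)\cup\pi_W(\beta))$.

\begin{theorem}[{\cite[Lemma 2.3]{MM2}, \cite[Proposition 4.6]{MM1}}]\label{thm:MM}
Let $W$ be a subsurface.
\begin{enumerate}
\item There is $K>0$ such that $d_W(\alpha,\beta)\leq K$ whenever $\alpha$ and $\beta$ are equal or disjoint curves that both meet $W$.
\item Let $Z$ be $W$ or $S$, and let $f$ be a pseudo-Anosov mapping class of $Z$. There is $c>0$ such that $d_{\C(Z)}(\gamma,f^n\gamma)\geq c|n|$ for all vertices $\gamma$ of $\C(Z)$ and all $n\in\Z$.
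\end{enumerate}
\end{theorem}

When $Z$ is a four-holed sphere, $\C(Z)$ is the Farey graph, and (2) is the classical fact that hyperbolic elements of $\mathrm{PSL}_2(\Z)$ act on it loxodromically.

Given a loop $\ell$ in $\Sigma$ based at $p$, take an isotopy of $\Sigma$ that starts at the identity and drags $p$ around $\ell$. Its final map represents an element of $\mcg(S)$, the \emph{point push} along $\ell$.

\begin{theorem}[{Birman \cite[Section 4.2]{FM}, Kra \cite[Theorem $2'$]{Kra}}]\label{thm:push}
The point push along $\ell$ depends only on the class of $\ell$ in $\pi_1(\Sigma,p)$. Up to reversing the order of multiplication, this defines an isomorphism from $\pi_1(\Sigma,p)$ to a normal subgroup $\Push(S)$ of $\mcg(S)$. This subgroup contains a pseudo-Anosov element.
\end{theorem}

\section{Quasi-flats in the Separating Curve Graph}\label{sec:flats}

Let $D$ be a disk with $g$ holes. We realize $\Sigma$ as the boundary of the handlebody $D\times[-1,1]$, with $p\in\partial D\times\{0\}$. The top and bottom faces
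\[ U=D\times\{1\}, \qquad V=D\times\{-1\} \]
are disjoint spheres with $g+1\geq 4$ holes, and their boundary components are non-separating curves.

Both $U$ and $V$ are \emph{witnesses}, meaning that every separating curve meets them. Indeed, if a separating curve missed $U$, then one of its two sides would also miss $U$. This side has positive genus, whereas $\Sigma\setminus U$ is planar. The same applies to $V$.

Choose homeomorphisms $u$ and $v$ that are supported on $U$ and $V$ respectively and restrict to pseudo-Anosov mapping classes there. Fix a vertex $x$ of $\sep(S)$.

\begin{definition}
An element $t\in\mcg(S)$ is \emph{non-crossing} if it has a representative with $t(V)\cap U=\emptyset$. For such a $t$, define
\[ Q_t=\{u^m\,tv^nt^{-1}x : m,n\in\Z\}\subseteq\sep(S). \]
\end{definition}

Note that the identity is non-crossing.

\begin{lemma}\label{lem:flats}
If $t$ is non-crossing, then $(m,n)\mapsto u^m\,tv^nt^{-1}x$ is a quasi-isometric embedding of $\Z^2$ into $\sep(S)$.
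\end{lemma}

\begin{proof}
The map $w=tvt^{-1}$ is supported on the witness $t(V)$ and is pseudo-Anosov there. Since $t(V)$ is disjoint from $U$, the maps $u$ and $w$ commute. It is therefore enough to compare $d(x,y)$ with $|m|+|n|$ for $y=u^mw^nx$. The triangle inequality gives
\[ d(x,y)\leq |m|\,d(x,ux)+|n|\,d(x,wx). \]

Every vertex of a geodesic from $x$ to $y$ meets $U$, so $d_U(x,y)\leq K\,d(x,y)+K$ by Theorem~\ref{thm:MM}(1). As $w$ is the identity on $U$, we have $\pi_U(y)=u^m\pi_U(x)$. Taking $\gamma\in\pi_U(x)$ and applying Theorem~\ref{thm:MM}(2), we obtain
\[ c|m|\leq d_{\C(U)}(\gamma,u^m\gamma)\leq d_U(x,y)\leq K\,d(x,y)+K. \]
Projecting to $t(V)$ instead of $U$ bounds $|n|$ in the same way.
\end{proof}

\section{Thickness of the Separating Curve Graph}\label{sec:thick}

We begin by recalling thickness from \cite[Section 7]{BDM}. Subsets carry the restricted metric, and $\mathcal{N}_C$ denotes the closed $C$-neighborhood.

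\begin{definition}[Thickness]
A space is \emph{thick of order $0$} if its asymptotic cones have no cut points and each of its points is uniformly close to a uniform bi-infinite quasi-geodesic. Any space quasi-isometric to $\Z^2$ is an example.

Subsets $P$ and $P'$ of a space $X$ are \emph{$C$-linked} if $\mathcal{N}_C(P)\cap\mathcal{N}_C(P')$ is unbounded. A \emph{$C$-chain} is a finite sequence of subsets in which consecutive terms are $C$-linked. For $n\geq 1$, the space $X$ is \emph{thick of order at most $n$} if there are $C\geq 0$ and a family $\mathcal{P}$ of subsets such that:
\begin{itemize}
\item each member of $\mathcal{P}$ is thick of order at most $n-1$;
\item every point of $X$ is within $C$ of a member of $\mathcal{P}$;
\item any two members of $\mathcal{P}$ are joined by a $C$-chain of members of $\mathcal{P}$.
\end{itemize}
\end{definition}

In \cite{BDM} the members of $\mathcal{P}$ are required to be uniformly thick. This will be automatic, as our families consist of translates of finitely many sets. A thick space is not relatively hyperbolic: it is not asymptotically tree-graded with respect to any collection of subsets, none of which coarsely covers the space \cite[Corollary 7.9]{BDM}.

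The next lemma supplies the quasi-flats that we will chain.

\begin{lemma}\label{lem:generators}
The group $\Push(S)$ is generated by finitely many non-crossing elements.
\end{lemma}

\begin{proof}
Let $\Sigma_+$ and $\Sigma_-$ be the halves of $\Sigma$ lying in $D\times[0,1]$ and $D\times[-1,0]$. Each is path connected and contains $p$. Moreover, $\Sigma_+$ misses $V$ and $\Sigma_-$ misses $U$.

Every loop based at $p$ is homotopic to a concatenation $a_1a_2\cdots a_k$ of $k\geq 2$ paths, possibly constant, that lie alternately in the two halves. If $k\geq 3$, join the end of $a_1$ to $p$ by a path $e$ in the half containing $a_2$. The loop is then homotopic to the product of $a_1e$ and $(\bar e a_2)a_3\cdots a_k$, which are concatenations of the same kind with $2$ and $k-1$ pieces. By induction, the loops with two pieces generate $\pi_1(\Sigma,p)$. Inverting where necessary, we may use only loops $ab$ with $a$ in $\Sigma_+$ and $b$ in $\Sigma_-$. Finitely many of them suffice, because $\pi_1(\Sigma,p)$ is finitely generated.

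It remains to see that the point push along such a loop $ab$ is non-crossing. Since $a$ misses $V$, we can drag $p$ along $a$ by an isotopy of $\Sigma$ that fixes $V$ pointwise. Since $b$ misses $U$, we can then drag it back along $b$ by an isotopy that fixes $U$ pointwise. If $f_a$ and $f_b$ are the final maps of these two isotopies, then $t=f_b\circ f_a$ represents the point push along $ab$, and
\[ t(V)\cap U=f_b(V)\cap f_b(U)=\emptyset. \qedhere \]
\end{proof}

Fix a finite generating set $T$ for $\Push(S)$ that consists of non-crossing elements and includes the identity. Define
\[ Y=\bigcup_{h\in\Push(S)}\ \bigcup_{t\in T} hQ_t. \]

\begin{lemma}\label{lem:order1}
The set $Y$ is thick of order at most $1$.
\end{lemma}

\begin{proof}
The sets $hQ_t$ cover $Y$, and they are thick of order 0 by Lemma~\ref{lem:flats}. Let $C=\max_{t\in T}d(x,tx)$, and let $t\in T$. Both $Q_1$ and $Q_t$ contain the unbounded set $\{u^nx : n\in\Z\}$, so they are $C$-linked. The points $tv^nt^{-1}x$ form an unbounded subset of $Q_t$, and each is at distance $d(t^{-1}x,x)\leq C$ from the point $tv^nx$ of $tQ_1$. So $Q_t$ and $tQ_1$ are $C$-linked as well. Translating, we find that
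\[ hQ_1,\quad hQ_t,\quad htQ_1 \]
is a $C$-chain in $Y$ for all $h\in\Push(S)$ and $t\in T$. Chains can be reversed and concatenated, and $T$ generates $\Push(S)$. Hence every $hQ_t$ is joined to $Q_1$ by a $C$-chain of these sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the translates $fY$ for $f\in\mcg(S)$. Each is thick of order at most 1 by Lemma~\ref{lem:order1}, and their union contains the orbit of $x$. Let $R$ be a finite generating set for $\mcg(S)$. As there are finitely many orbits of vertices, we can choose $C$ so that every point of $\sep(S)$ is within $C$ of the orbit of $x$, and so that $d(x,sx)\leq C$ for all $s\in R$.

Let $\phi\in\Push(S)$ be pseudo-Anosov (Theorem~\ref{thm:push}). The points $\phi^nx$ lie in $Y$. They form an unbounded set in $\C(S)$ by Theorem~\ref{thm:MM}(2), and hence in its subgraph $\sep(S)$. For $s\in R$, normality of $\Push(S)$ gives
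\[ \phi^nsx=s\,(s^{-1}\phi^ns)\,x\in sY, \]
while $d(\phi^nx,\phi^nsx)=d(x,sx)\leq C$. Thus $Y$ and $sY$ are $C$-linked, and so are $fY$ and $fsY$ for every $f\in\mcg(S)$. Since $R$ generates $\mcg(S)$, any two translates of $Y$ are joined by a $C$-chain of translates.

This shows that $\sep(S)$ is thick of order at most 2, and therefore not relatively hyperbolic. It is not hyperbolic because it contains the quasi-flat $Q_1$.
\end{proof}

\end{document}
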